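\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,paralist}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand\cB{\mathcal{B}}\newcommand\cC{\mathcal{C}}\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}\newcommand\cI{\mathcal{I}}\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}\newcommand\cM{\mathcal{M}}\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}\newcommand\cX{\mathcal{X}}\newcommand\cZ{\mathcal{Z}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\GL}{\operatorname{GL}}
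\newcommand{\ilim}{\varprojlim}

\title{The local structure of good moduli spaces by patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Alper's theorem that a stack with a good moduli space is formally a quotient by the stabilizer at a closed point, and that the completed local ring of the moduli space is the ring of invariants. The quotient presentations are obtained from Milnor patching and the choice of a complement to a subrepresentation. The proof uses no obstruction theory, higher cohomology or formal groupoids. We also give a direct proof of Alper's criterion for gluing good moduli spaces along \'etale charts.
\end{abstract}

\subjclass[2020]{Primary 14D23; Secondary 13A50}
\keywords{Artin stacks, good moduli spaces, torsors, Milnor patching}
\maketitle

\section{Introduction}

We return to the two local results on good moduli spaces stated in the introduction of \cite{local}: (1) the description of a good moduli space in the formal neighborhood of a point, and (2) a criterion for constructing one from an \'etale chart. Our main purpose is to give an elementary proof of the first, which is \cite[Theorem 1.1]{local}.

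\begin{thm}\label{formal_thm}
Let $\phi:\cX\to Y$ be a good moduli space, with $\cX$ an Artin stack of finite type over a field $k$. Let $x\in\cX(k)$ be a closed point, put $y=\phi(x)$, and write $\cX_n$ for the $n$-th nilpotent thickening of $BG_x$ in $\cX$.
\begin{enumerate}[\upshape (i)]
\item The natural map $\widehat\oh_{Y,y}\to\ilim\Gamma(\cX_n,\oh_{\cX_n})$ is an isomorphism of topological rings.
\item Suppose that $G_x$ is affine. Then there are compatible isomorphisms $\cX_n\cong[\Spec A_n/G_x]$. They give an action of $G_x$ on $\Spf A$, where $A=\ilim A_n$, and the natural maps
$$\xymatrix{
\widehat\oh_{Y,y}\ar[r]\ar[rd] & \ilim (A_n^{G_x})\ar[d]\\
 & A^{G_x}
}$$
are isomorphisms of topological rings.
\end{enumerate}
\end{thm}

The field is arbitrary and $G_x$ need not be smooth. The affineness of $G_x$ is tacit in \cite{local}: it belongs to the definition of linear reductivity in Section 4 there, and it is a hypothesis of the result \cite[Theorem 1]{quotient} quoted in the proof. Example \ref{elliptic} shows that the presentations need not exist without it.

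The substance of (ii) is that the universal torsor on $BG_x$ extends to every $\cX_n$. In \cite{local} this is imported from \cite{quotient}, which generalizes a theorem of Rim \cite{rim} by the method of \cite{tame}. The argument, used again in \cite{slice}, rests on Olsson's deformation theory for morphisms of stacks \cite{olsson}. One places an obstruction in an Ext group of the cotangent complex of $BG_x$, bounds the amplitude of this complex, and applies the vanishing of higher cohomology on $BG_x$. For smooth $G_x$ the obstruction is the usual class in $H^2$.

In Section \ref{formal_sec} we construct the extension instead. Let $\cK$ be the ideal of $\cX_n$ in $\cX_{n+1}$, and let $\cB$ be the algebra of a flat cover of $\cX_{n+1}$ by a local scheme. A torsor on $\cX_n$ extends over the cover, and hence, by patching, over the subalgebra $\oh+\cK\cB$ of $\cB$. Now $\cK\subseteq\cK\cB$ is an inclusion of representations of $G_x$. Any complement $\cM$ is an ideal of this subalgebra, and
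$$(\oh+\cK\cB)/\cM=\oh_{\cX_{n+1}}.$$
Reducing the patched torsor modulo $\cM$ gives the extension.

The spectrum of $\oh+\cK\cB$ is a pushout of the kind on which Hall and Rydh glue vector bundles in \cite[Section 6]{tannaka}, and we take the idea of patching from them. The relation between cohomological affineness and module splittings of $\oh\to\cB$ is studied in \cite[Appendix A]{priver}. What we add is that the pushout has a section over $\cX_{n+1}$, so that it can replace the obstruction theory. For (i) we claim no new idea: we combine the descending chain argument of \cite{local} with Krull's intersection theorem, as is done for quotient stacks in the proof of \cite[Theorem 1.3]{slice}.

Section \ref{etale_sec}, which is independent of Section \ref{formal_sec}, proves the second result. It is stated over an excellent base in \cite[Theorem 1.3]{local}.

\begin{thm}\label{etale_thm}
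Let $\cX$ be an Artin stack locally of finite type over a locally noetherian scheme $S$. Let $f:\cX_1\to\cX$ be \'etale, surjective, pointwise stabilizer preserving and universally weakly saturated. If $\phi_1:\cX_1\to Y_1$ is a good moduli space, then there is a cartesian diagram
$$\xymatrix{
\cX_1\ar[r]^f\ar[d]_{\phi_1} & \cX\ar[d]^{\phi}\\
Y_1\ar[r] & Y
}$$
in which $\phi$ is a good moduli space.
\end{thm}

The proof in \cite{local} builds a groupoid from the good moduli spaces of the double and triple fiber products of $f$, and then checks that it is an equivalence relation; see also \cite[Proposition 3.1]{flip}. We observe first that $(f,\phi_1)$, a morphism also considered in \cite[Section 5]{slice}, is a monomorphism. Points of $Y_1$ then define substacks of $\cX$, and the relation is equality of substacks, as in Grothendieck's construction of quotients through the Hilbert functor. The same observation shows that $f$ is separated whenever $Y_1$ is. Like the earlier proofs, ours needs a case of Luna's fundamental lemma \cite{luna}. We prove it by the classical method of Zariski's Main Theorem and a degree count over a henselian base; compare \cite[Section 3]{etalelocal}.

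\section{Notation}\label{notation_sec}

As in \cite{local}, algebraic spaces are quasi-separated, and the diagonal of an Artin stack is quasi-compact and separated. Torsors are taken in the fppf topology.

\subsection*{Good moduli spaces}
A quasi-compact morphism $\phi:\cX\to Y$ to an algebraic space is a \emph{good moduli space} if $\phi_*$ is exact on quasi-coherent sheaves and $\oh_Y=\phi_*\oh_\cX$. We use the following basic properties \cite[Proposition 4.7 and Theorem 4.16]{good}; only the first two enter Theorem \ref{formal_thm}.
\begin{enumerate}[\upshape (G1)]
\item Being a good moduli space is stable under base change on $Y$, and can be checked on an \'etale cover of $Y$.
\item If $\cX$ is locally noetherian, then so is $Y$, and $\phi_*$ preserves coherence.
\item The morphism $\phi$ is surjective and closed, and disjoint closed substacks have disjoint images. Thus if $Y$ has one point, then $\cX$ has exactly one closed point, which lies in every non-empty closed subset.
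\item Every morphism from $\cX$ to a scheme factors uniquely through $\phi$.
\end{enumerate}

A rational point $y:\Spec k\to Y$ of an algebraic space over a field $k$ is a closed immersion. Indeed, its base change to an affine \'etale chart is a monomorphism whose source is quasi-compact and \'etale, hence finite, over $k$. If $\cJ$ is its ideal, then $\widehat\oh_{Y,y}=\ilim\Gamma(Y,\oh_Y/\cJ^{n+1})$.

\subsection*{Linearly reductive groups}
Let $G$ be an affine group scheme of finite type over $k$. Quasi-coherent sheaves on $BG$ are representations of $G$, and $G$ is \emph{linearly reductive} if $V\mapsto V^G$ is exact. Finite-dimensional representations are then semisimple. So are all representations, being unions of finite-dimensional ones. In particular every subrepresentation has a complement.

\subsection*{Thickenings and patching}
We need two standard facts.
\begin{enumerate}[\upshape (T1)]
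\item An Artin stack which is a nilpotent thickening of an affine scheme is an affine scheme. (Its stabilizers are trivial, so it is an algebraic space; now apply \cite[Tag 07VT]{stacks}.) Hence a morphism is affine if it is so modulo a nilpotent ideal of the target.
\item (Milnor patching.) Let $C=R\times_{B_0}B$ be a fiber product of $k$-algebras, with $B\to B_0$ surjective with nilpotent kernel, and let $G$ be an affine group scheme of finite type over $k$. Then pullback is an equivalence from $G$-torsors over $C$ to pairs of $G$-torsors over $R$ and $B$ together with an isomorphism over $B_0$.
\end{enumerate}
For flat modules in place of torsors, (T2) is \cite[Th\'eor\`eme 2.2(iv)]{ferrand}. That equivalence respects tensor products, so it extends to flat algebras $D$ with a coaction of $k[G]$. Such a $D$ defines a torsor when it is faithfully flat and $D\otimes_CD\to D\otimes_kk[G]$ is bijective. The first condition can be tested over $R$, as $\Spec R\to\Spec C$ is bijective, and the second can be tested through the equivalence. This gives (T2).

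\subsection*{Stabilizer preserving and weakly saturated morphisms}
For an algebraically closed field $k$ over $S$, write $\cX_k=\cX\times_S\Spec k$. A morphism $g:\cZ\to\cX$ is \emph{pointwise stabilizer preserving} if it induces isomorphisms of stabilizer group schemes at all geometric points; it is then representable. It is \emph{weakly saturated} if, for every such $k$, it sends closed $k$-points of $\cZ_k$ to closed points of $\cX_k$. It is \emph{universally weakly saturated} if all its base changes are weakly saturated.

\section{Formal neighborhoods of closed points}\label{formal_sec}

\subsection*{Setup}
We keep the notation of Theorem \ref{formal_thm} and put $G=G_x$. Let $\cI$ be the ideal of $\iota:BG\hookrightarrow\cX$, so that $\cI^{n+1}$ defines $\cX_n$. Let $\cJ$ be the ideal of $y$. The morphism $\phi\circ\iota$ factors through the closed immersion $y$, so
$$\phi_*\iota_*V=y_*(V^G).$$
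Since $\phi_*\iota_*$ is exact, so is $V\mapsto V^G$. Thus $G$ is linearly reductive if it is affine. Taking $V=k$ shows that $\phi_*\cI=\cJ$.

\subsection*{Extending torsors}

\begin{prop}\label{extension_prop}
If $G$ is affine, then every $G$-torsor $P$ on $\cX_n$ extends to $\cX_{n+1}$.
\end{prop}

\begin{proof}
Let $U'$ be the spectrum of a local ring of a smooth chart of $\cX_{n+1}$. The morphism $p:U'\to\cX_{n+1}$ is flat, and it is surjective because $\cX_{n+1}$ has only one point. It is affine by (T1), because $BG$ has affine diagonal. Put $U=p^{-1}(\cX_n)$.

\smallskip
\emph{Step 1: extend over the cover.} Choose a closed embedding $G\subseteq\GL_r$. The $\GL_r$-torsor induced by $P|_U$ is trivial, since $U$ is local. Hence $P|_U$ is the pullback of the $G$-torsor $\GL_r\to\GL_r/G$ along a morphism $U\to\GL_r/G$. The scheme $\GL_r/G$ is smooth, as it has an fppf cover by $\GL_r$, so this morphism extends to $U'$. Thus $P|_U$ extends to a torsor $Q$ on $U'$.

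\smallskip
\emph{Step 2: patch.} Write $\oh=\oh_{\cX_{n+1}}$, $\cK=\cI^{n+1}/\cI^{n+2}$ and $\cB=p_*\oh_{U'}$. By faithful flatness, $\oh\subseteq\cB$ and $\oh\cap\cK\cB=\cK$. The subalgebra $\cC=\oh+\cK\cB$ of $\cB$ is therefore a fiber product:
$$\cC=\oh/\cK\times_{\cB/\cK\cB}\cB.$$
Let $\cT$ be the relative spectrum of $\cC$ over $\cX_{n+1}$, and let $i:\cX_n\to\cT$ be given by the first projection. Over each smooth affine chart of $\cX_{n+1}$, the torsors $P$ and $Q$ glue by (T2). Gluing is inverse to pullback, so it is compatible with change of chart. We obtain a torsor $\widetilde P$ on $\cT$ with $i^*\widetilde P\cong P$.

\smallskip
\emph{Step 3: split.} The sheaves $\cK\subseteq\cK\cB$ are killed by $\cI$, so they are representations of $G$. Choose a complement, $\cK\cB=\cK\oplus\cM$. Then $\cC=\oh\oplus\cM$, and $\cM$ is an ideal of $\cC$ because $(\cK\cB)^2=0$. The homomorphism $\cC\to\cC/\cM=\oh$ defines a section $s:\cX_{n+1}\to\cT$. Its composite with $\oh\to\oh/\cK$ kills $\cK\cB$, so $s|_{\cX_n}=i$. Hence $s^*\widetilde P$ extends $P$.
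\end{proof}

\subsection*{The completed local ring}
Here $G$ need not be affine.

\begin{prop}\label{topology_prop}
For every $r\ge1$ there is an $N$ with $\phi_*(\cI^N)\subseteq\cJ^r$.
\end{prop}

\begin{proof}
By (T1) and (G2), the ideal $\cJ^r$ defines a closed subspace $\Spec R$ of $Y$, with $R$ an Artinian local ring. Put $\cX'=\cX\times_Y\Spec R$ and $\cI'=\cI\oh_{\cX'}$. By (G1), the functor $\Gamma(\cX',-)$ is exact on quasi-coherent sheaves and $\Gamma(\cX',\oh_{\cX'})=R$. The descending chain of ideals $\Gamma(\cX',\cI'^{\,n})$ of $R$ is constant from some $n=N$ on. The image of $\phi_*(\cI^N)$ in $\oh_Y/\cJ^r$ lies in the ideal $\Gamma(\cX',\cI'^{\,N})$, so it suffices to show that this ideal is zero.

An element $h$ of it is a section of every power of $\cI'$. By Krull's intersection theorem on a smooth chart, the germ of $h$ vanishes at every point over $x$. Thus $\Ann(h)\oplus\cI'\to\oh_{\cX'}$ is surjective. Taking global sections gives $1=a+b$ in $R$, with $ah=0$ and $b\in\Gamma(\cX',\cI')$. Since $b$ vanishes at $x$, it is not a unit. As $R$ is local, $a$ is a unit, and $h=0$.
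\end{proof}

\subsection*{Local structure}

\begin{proof}[Proof of Theorem \ref{formal_thm}]
For (i), exactness of $\phi_*$ gives
$$\Gamma(\cX_n,\oh_{\cX_n})=\Gamma\bigl(Y,\oh_Y/\phi_*(\cI^{n+1})\bigr).$$
We have $\cJ^n=(\phi_*\cI)^n\subseteq\phi_*(\cI^n)$, so by Proposition \ref{topology_prop} the filtrations $\cJ^n$ and $\phi_*(\cI^n)$ are cofinal. They therefore define the same complete topological ring.

For (ii), let $P_0=\Spec k\to BG$ be the universal torsor. Proposition \ref{extension_prop} gives $G$-torsors $P_n\to\cX_n$ with isomorphisms $P_{n+1}|_{\cX_n}\cong P_n$. The total space $P_n$ is a nilpotent thickening of $\Spec k$, so $P_n=\Spec A_n$ by (T1). As $P_n\to\cX_n$ is a torsor, $\cX_n\cong[\Spec A_n/G]$, compatibly with the equivariant closed immersions $P_n\hookrightarrow P_{n+1}$. Each $A_n$ is an Artinian local ring with maximal ideal $\cI A_n$, and $A_m=A_n/(\cI A_n)^{m+1}$ for $m\le n$. So $A$ is a complete noetherian local ring with its adic topology \cite[0.7.2.7 and 0.7.2.8]{ega}.

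The limit of the coactions $A_n\to k[G]\otimes A_n$ is a coaction
$$\sigma:A\longrightarrow k[G]\mathbin{\widehat\otimes}A=\ilim\,(k[G]\otimes A_n),$$
that is, an action of $G$ on $\Spf A$. An element $a\in A$ satisfies $\sigma(a)=1\otimes a$ exactly when its image in each $A_n$ is invariant. Hence $A^G=\ilim(A_n^G)$, and on both sides the topology is defined by the kernels of the maps to the $A_n$. Finally $A_n^G=\Gamma(\cX_n,\oh_{\cX_n})$, so (i) completes the proof.
\end{proof}

\begin{remark}
In constructing the $P_n$, the good moduli space served only to show that $G$ is linearly reductive. The argument thus also proves the existence assertion of \cite[Theorem 1(i)]{quotient}.
\end{remark}

\begin{example}\label{elliptic}
The presentations in (ii) can fail to exist if $G_x$ is not affine. Let $k=\mathbb C$, let $E\to Y$ be a family of elliptic curves over a smooth curve, and let $y\in Y(k)$ be a point where the $j$-invariant has non-zero derivative. For every $Y$-scheme $T$, all functions on $E\times_YT$ come from $T$. So $E$ acts trivially on quasi-coherent sheaves, and $\cX=B_YE\to Y$ is a good moduli space. Likewise, $G_x=E_y$ acts trivially on affine schemes. An isomorphism $\cX_1\cong[\Spec A_1/E_y]=\Spec A_1\times BE_y$ would therefore make the automorphism group of every object of $\cX_1$ a constant family. But the trivial torsor over $\Spec k[\epsilon]\subseteq Y$ has automorphism group $E|_{\Spec k[\epsilon]}$, whose $j$-invariant is not constant.
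\end{example}

\section{\'Etale gluing of good moduli spaces}\label{etale_sec}

In this section $S$ is locally noetherian and $k$ denotes a variable algebraically closed field over $S$. If $\cX\to Y$ is a good moduli space with $\cX$ locally of finite type over $S$, then its fiber over a $k$-point is a closed substack of $\cX_k$ of finite type over $k$. By (G1) and (G3), this fiber has a unique closed point.

\subsection*{Fibers as substacks}

\begin{lem}\label{mono_lem}
In the situation of Theorem \ref{etale_thm}, suppose that $Y_1$ is separated. Then $(f,\phi_1):\cX_1\to\cX\times_SY_1$ is a monomorphism, and $f$ is separated.
\end{lem}

\begin{proof}
Let $\cX_2=\cX_1\times_\cX\cX_1$, with projections $p_1,p_2$, and let $\cE\subseteq\cX_2$ be the closed substack where $\phi_1p_1=\phi_1p_2$. Since $f$ is representable and \'etale, its diagonal $\Delta$ is an open immersion, and it factors through $\cE$. Both assertions follow once $\Delta$ is shown to map onto $\cE$.

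If it does not, there is a geometric fiber $\cF$ of $\phi_1$ such that $\cF\times_{\cX_k}\cF$ is not contained in the diagonal. The part outside the diagonal is quasi-compact and closed in $(\cX_2)_k$. So it contains a closed $k$-point $(a,b,\gamma)$, where $\gamma:f(a)\to f(b)$ is an isomorphism. As $p_1$ and $p_2$ are weakly saturated, $a$ and $b$ are closed in $\cF$, and we may take $a=b$. As $f$ preserves stabilizers, $\gamma$ comes from an automorphism of $a$. The point then lies on the diagonal, a contradiction.
\end{proof}

\subsection*{Descending \'etale morphisms}

\begin{lem}\label{luna_lem}
Let $\cX\to Y$ be a good moduli space, with $\cX$ locally of finite type over $S$ and $Y$ affine. Let $g:\cZ\to\cX$ be quasi-compact, separated, \'etale, pointwise stabilizer preserving and weakly saturated. Then $g$ is the base change of an \'etale morphism of schemes $V\to Y$.
\end{lem}

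\begin{proof}
By Zariski's Main Theorem \cite[Th\'eor\`eme 16.5]{lmb}, a representable, separated, quasi-finite morphism of noetherian stacks is an open immersion followed by a finite morphism. Factor $g$ in this way as $\cZ\subseteq\overline\cZ\to\cX$. Then $\psi:\overline\cZ\to\overline V=\Spec\Gamma(\overline\cZ,\oh)$ is a good moduli space, and $\overline V$ is finite over $Y$ by (G2). Let $V\subseteq\overline V$ be the open complement of $\psi(\overline\cZ\smallsetminus\cZ)$.

We first check that $\cZ=\psi^{-1}(V)$. If a geometric fiber $\cF$ of $\psi$ meets $\cZ_k$, it contains a closed point $z$ of $\cZ_k$. Since $g(z)$ is closed and $\overline\cZ\to\cX$ is finite, $z$ is the closed point of $\cF$. The closed subset $\cF\smallsetminus\cZ_k$ misses $z$, so it is empty.

Now fix $v\in V$. Let $Y'$ be the strict henselization of $Y$ at the image of $v$, and put $\cX'=\cX\times_YY'$. The finite $Y'$-scheme $\overline V\times_YY'$ is a disjoint union of local schemes. Let $V'$ be one whose closed point lies over $v$. Then $V'$ maps into $V$, so
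$$\cZ'=\overline\cZ\times_{\overline V}V'=\cZ\times_VV'$$
is non-empty and both finite and \'etale over $\cX'$. Its degree is constant, because $\Gamma(\cX',\oh)$ is local and so $\cX'$ is connected.

We compute the degree at the closed point $x$ of $\cX'\times_{Y'}\Spec k$, where $k$ is an algebraic closure of the residue field of $Y'$. That residue field is separably closed, so $V'\times_{Y'}\Spec k$ has one point. By (G3), $\cZ'\times_{Y'}\Spec k$ has only one closed point. All points over $x$ are closed, so there is just one of them, say $z$. The degree is the index of $\Aut(z)(k)$ in $\Aut(x)(k)$, which is $1$.

Thus $\cZ'\cong\cX'$, and taking global functions gives $V'\cong Y'$. It follows that $V\to Y$ is \'etale at $v$, and that $\cZ\to\cX\times_YV$ becomes an isomorphism over $V'$. As $v$ was arbitrary, $V\to Y$ is \'etale. The morphism $\cZ\to\cX\times_YV$ is then representable and \'etale with one point in each geometric fiber, so it is an isomorphism.
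\end{proof}

\subsection*{Existence of the quotient}

\begin{proof}[Proof of Theorem \ref{etale_thm}]
Suppose first that $Y_1$ is a disjoint union of affine schemes $Y^\alpha$, with preimages $\cX^\alpha\subseteq\cX_1$. Then $f$ is separated by Lemma \ref{mono_lem}. The stack $\cX_2=\cX_1\times_\cX\cX_1$ is the disjoint union of the quasi-compact stacks $\cX^\alpha\times_\cX\cX^\beta$. Applying Lemma \ref{luna_lem} to these, we find that each projection $p_i:\cX_2\to\cX_1$ is the base change of an \'etale morphism of schemes $q_i:V_i\to Y_1$. By (G1) and (G4), the two morphisms $\cX_2\to V_i$ are identified with a single good moduli space $\phi_2:\cX_2\to Y_2$.

For an $S$-scheme $T$ and $a\in Y_1(T)$, put $\cF_a=\cX_1\times_{Y_1,a}T$. By Lemma \ref{mono_lem}, this is a substack of $\cX\times_ST$. We claim that $(q_1,q_2)$ gives a bijection
\begin{equation}\label{relation}
Y_2(T)\longrightarrow\{(a,b)\in Y_1(T)\times Y_1(T):\cF_a=\cF_b\}.
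\end{equation}
For $c\in Y_2(T)$, the projections identify $\cX_2\times_{Y_2,c}T$ with both $\cF_{q_1c}$ and $\cF_{q_2c}$ over $\cX\times_ST$. So the map is defined. Conversely, suppose that $\cF_a=\cF_b=\cF$. The two morphisms $\cF\to\cX_1$ over $\cX$ define $w:\cF\to\cX_2$. Since $\cF\to T$ is a good moduli space, $\phi_2w$ factors through a unique $c:T\to Y_2$, and the uniqueness in (G4) gives $(q_1c,q_2c)=(a,b)$. If $c'$ also maps to $(a,b)$, then $\cX_2\times_{Y_2,c'}T\to\cX_2$ is identified with $w$, so $c'=c$. This proves the claim.

By \eqref{relation}, $Y_2$ is an \'etale equivalence relation on $Y_1$. Let $Y$ be the quotient. It is quasi-separated, because $Y^\alpha\times_YY^\beta=\phi_2(\cX^\alpha\times_\cX\cX^\beta)$ is quasi-compact. The composite $\cX_1\to Y_1\to Y$ descends along $f$ to $\phi:\cX\to Y$. The base change of $\cX_1\to\cX\times_YY_1$ along $f$ is the isomorphism $\cX_2\to\cX_1\times_{Y_1}Y_2$. So the square in the theorem is cartesian, and $\phi$ is a good moduli space by (G1).

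In general, choose an \'etale surjection $Y_1'\to Y_1$ from a disjoint union of affine schemes. It is universally weakly saturated: for any stack $\cW$ over $Y_1$, a geometric fiber of $\cW\times_{Y_1}Y_1'\to Y_1'$ maps isomorphically onto a geometric fiber of $\cW\to Y_1$, which is closed in $\cW_k$. Hence $\cX_1'=\cX_1\times_{Y_1}Y_1'\to\cX$ satisfies the hypotheses of the theorem. The first case gives a good moduli space $\cX\to Y$ with $\cX_1'=\cX\times_YY_1'$. The two projections from $T=Y_1'\times_{Y_1}Y_1'$ to $Y_1'$ define the same substack $\cX_1\times_{Y_1}T$ of $\cX\times_ST$. By \eqref{relation}, the morphism $Y_1'\to Y$ therefore descends to $Y_1\to Y$. The resulting square commutes and is cartesian, since this is so after base change along $Y_1'\to Y_1$.
\end{proof}

\end{document}
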